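\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\forces}{\Vdash}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}

\begin{document}

\title{Undetermined Games in Extensions by Forcings on $\reals$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$\ZF$ proves that $1_\bbP \forces_\bbP \neg\AD$ whenever $\bbP$ is a nontrivial forcing onto which $\reals$ can be mapped. Chan and Jackson obtained this conclusion from $\ZF + \AD +$ ``$\Theta$ is regular'', and Ikegami and Trang used their theorem to obtain it from $\ZF + \AD$. The proof given here is a short diagonal argument with two explicit games. It relies only on the forcing theorem and the perfect set property under $\AD$.
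\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A forcing extension of a model of $\ZF$ is again a model of $\ZF$, and it satisfies the axiom of choice if the ground model does. The axiom of determinacy behaves very differently. Write $\reals$ for ${}^\omega\omega$. In the games considered here, Player 1 and Player 2 alternately choose natural numbers, Player 1 building a real $x$ and Player 2 building a real $y$. A subset of $\reals \times \reals$, fixed in advance, decides who wins the run $(x,y)$. The axiom of determinacy, $\AD$, asserts that in each such game some player has a winning strategy. The least nonzero ordinal onto which $\reals$ cannot be mapped is called $\Theta$.

The simplest example of a forcing which destroys $\AD$ is Cohen forcing: in the extension, the set of ground model reals lacks the Baire property. On the other hand, some large forcings do preserve $\AD$; see \cite{IT} for examples and history. This leads to the following question.

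\begin{question}\label{main question}
Can $\AD$ hold after a nontrivial forcing which is a surjective image of $\reals$?
\end{question}

Chan and Jackson \cite[Theorem 5.5]{CJ} showed that it cannot if the ground model satisfies $\ZF + \AD +$ ``$\Theta$ is regular''. Supposing that $\AD$ is preserved, they show that a real is added, that $\Theta$ and its regularity are preserved, and that all reals of the extension have names Wadge reducible to a single set $A$. They then prove that the least stable ordinal $\delta_A$ of $L(A,\reals)$ has the strong partition property in the extension of $L(A,\reals)$, and that each of its club subsets there contains a club from the ground model. This step uses $\Sigma_1$ reflection and the Moschovakis coding lemma. A partition argument finally shows that no real was added.

Ikegami and Trang \cite[Theorem 4.1]{IT} removed the hypothesis on $\Theta$. They distinguish whether or not $\reals^V$ is countable in the extension $V[G]$. If it is not, they use the perfect set property to find a real $r$ with $\reals^{V[G]} \subseteq L(\reals^V,r)$. Their proof invokes the theorem of Chan and Jackson, so it also depends on all of the machinery above.

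This paper replaces that machinery by a direct construction of an undetermined game. Suppose that $z \in {}^\omega 2$ is new. Each player's real will code a \emph{label}, which is a pair consisting of a condition and a name for a strategy of the opponent. To each pair of labels, the ground model assigns a position $m$ and a bit $j$, and Player 2 wins if $z(m) = j$. The position is chosen so that the strategy named by Player 1 has no control over $z(m)$, which is possible because $z$ is new. The bit is then chosen so that the strategy named by Player 2 may lose. Thus no condition in $G$ can force a strategy to be winning. The argument never uses determinacy in the ground model, and it gives the following:

\medskip
\noindent\textbf{Theorem \ref{main theorem}.}
\textit{Assume $\ZF$. Let $\bbP$ be a nontrivial forcing such that there is a surjection of $\reals$ onto $\bbP$. Then $1_\bbP \forces_\bbP \neg\AD$.}

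\medskip
\noindent\textbf{Corollary \ref{main corollary}.}
\textit{Assume $\ZF$. If a nontrivial forcing $\bbP$ is wellorderable of cardinality less than $\Theta$, or belongs to $L_\Theta(\reals)$, then $1_\bbP \forces_\bbP \neg\AD$.}
\medskip

Section \ref{no reals} handles extensions with no new reals. Section \ref{names} shows that there are enough reals to code the labels. Section \ref{destroying} carries out the diagonalization. No result of \cite{CJ} or \cite{IT} is used, and the proof of the theorem involves no partition property, coding lemma, reflection or Wadge reduction.

Several ideas are borrowed. The plan of first showing that a real is added and then bounding the names for reals comes from \cite{CJ}. The proof of Lemma \ref{small names} adapts the case division and the use of the perfect set property in \cite[Section 4]{IT}. The perfect set property of $\reals^V$ also appears in \cite[Section 3]{CJ}, in an argument found in discussion with Goldberg. Diagonalizing against all strategies goes back to Gale and Stewart \cite{GS}, who used a wellordering of $\reals$, and letting a player's real code the strategy to be defeated is a familiar device from the theory of Wadge degrees. The contribution of this paper is the pair of games in Lemmas \ref{no new reals} and \ref{new real}.

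\section{Forcings Which Add No Reals}\label{no reals}

Throughout, the ground model $V$ satisfies $\ZF$. A forcing is a preorder $\bbP$ with a largest element $1_\bbP$. It is nontrivial if $1_\bbP$ forces that the generic filter is not in $V$. This holds, for instance, if every condition has two incompatible extensions. The forcing theorem, which is provable in $\ZF$, will be used freely: the forcing relation for each formula is definable in $V$, and a statement holds in $V[G]$ if and only if some condition in $G$ forces it.

\begin{definition}\label{strategies}
Using a fixed recursive bijection between $\omega$ and ${}^{<\omega}\omega$, regard each real $s$ as a function from ${}^{<\omega}\omega$ to $\omega$, and so as a strategy for either player. Let $s_1(y)$ be the real that Player 1 builds by following $s$ when Player 2 plays $y$. Let $s_2(x)$ be the real that Player 2 builds by following $s$ when Player 1 plays $x$. These operations are absolute between $V$ and its forcing extensions.
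\end{definition}

\begin{lemma}\label{no new reals}
Assume $\ZF$. Let $\rho : \reals \rightarrow \bbP$ be a surjection, and let $G$ be $\bbP$-generic over $V$. If $G \notin V$ and $\reals^{V[G]} = \reals^V$, then $V[G] \models \neg\AD$.
\end{lemma}

\begin{proof}
In $V[G]$, consider the game in which Player 2 wins the run $(x,y)$ exactly when
$$\rho(x) \in G \ \Leftrightarrow\ \rho(x) \text{ is compatible with } \rho(y).$$
Every strategy in $V[G]$ is a real and so belongs to $V$.

If $s$ is winning for Player 2, then
$$G = \{\rho(x) : x \in \reals^V \text{ and } \rho(x) \text{ is compatible with } \rho(s_2(x))\} \in V,$$
contrary to hypothesis.

Suppose $s$ is winning for Player 1. Let $p \in G$ force that $\check s$ is winning for Player 1 in the game defined as above from $\check\rho$ and $\dot G$. Take $y$ with $\rho(y) = p$, and let $r = \rho(s_1(y))$. The run $(s_1(y),y)$ is in $V$, and $p$ forces that Player 1 wins it. So if $r$ is compatible with $p$, then $p \forces_\bbP \check r \notin \dot G$, and if $r$ is incompatible with $p$, then $p \forces_\bbP \check r \in \dot G$. Both are impossible.
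\end{proof}

\section{Small Sets of Names}\label{names}

The next fact is the only consequence of $\AD$ that will be quoted.

\begin{fact}\label{perfect set}
(Davis \cite{Davis}) Assume $\ZF + \AD$. Every uncountable $X \subseteq \reals$ has a nonempty perfect subset. In particular, there is a surjection of $X$ onto $\reals$.
\end{fact}

\begin{proof}
See \cite[Theorem 27.9]{Kanamori}. The second statement follows because $\reals$ injects into ${}^\omega 2$, which injects into any nonempty perfect set.
\end{proof}

\begin{definition}\label{small set of names}
Let $G$ be $\bbP$-generic over $V$. A \emph{small set of names} for $G$ is a set $N \in V$ of $\bbP$-names such that

\noindent (1) every real of $V[G]$ is $\tau[G]$ for some $\tau \in N$, and

\noindent (2) in $V[G]$, there is a surjection of $\reals^{V[G]}$ onto $\bbP \times N$.
\end{definition}

\begin{lemma}\label{small names}
Assume $\ZF$. Let $\bbP$ be a surjective image of $\reals$, and let $G$ be $\bbP$-generic over $V$. If $V[G] \models \AD$, then there is a small set of names for $G$.
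\end{lemma}

\begin{proof}
In $V[G]$, the surjective images of $\reals^{V[G]}$ are closed under nonempty subsets, images and finite products. Hence $\reals^V$ and $\bbP$ are among them, and for (2) it suffices that $N$ is among them. In $V$, let
$$S = \{(\check u,p) : u \in \omega \times \omega \wedge p \in \bbP\}.$$

Case 1: $\reals^V$ is countable in $V[G]$. Let $N = \mathscr{P}(S)^V$. A real $\tau[G]$ is also the value of the name $\{(\check u,p) \in S : p \forces_\bbP \check u \in \tau\} \in N$, so (1) holds. In $V[G]$, the set $S$ is countable, so $\reals^{V[G]}$ maps onto its power set and therefore onto $N$.

Case 2: $\reals^V$ is uncountable in $V[G]$. By Fact \ref{perfect set} in $V[G]$, there is a surjection $h : \reals^V \rightarrow \reals^{V[G]}$. Fix a name $\dot h$ for $h$. In $V$, let $N = \{\tau_r : r \in \reals^V\}$, where
$$\tau_r = \{(\check u,p) \in S : p \forces_\bbP \check u \in \dot h(\check r)\}.$$
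Then $\tau_r[G] = h(r)$, so (1) holds. Since $N$ is an image of $\reals^V$, so does (2).
\end{proof}

\section{Destroying $\AD$ by Diagonalization}\label{destroying}

\begin{lemma}\label{new real}
Assume $\ZF$. Let $\bbP$ be any forcing, and let $G$ be $\bbP$-generic over $V$. If $\reals^{V[G]} \neq \reals^V$ and there is a small set of names for $G$, then $V[G] \models \neg\AD$.
\end{lemma}

\begin{proof}
Let $N$ be a small set of names for $G$ and let $D = \bbP \times N$. The elements of $D$ are the labels, and a label $a$ will be written $(p_a,\tau_a)$. In $V[G]$, fix a surjection $\pi : \reals^{V[G]} \rightarrow D$ and some $z \in {}^\omega 2$ with $z \notin V$. Fix names $\dot\pi$ and $\dot z$ for them, and a condition $p^* \in G$ forcing that $\dot\pi$ is a function from the reals onto $\check D$ and that $\dot z \in {}^\omega 2$.

Work in $V$. For $k \in \{1,2\}$, $\tau \in N$ and $a,b \in D$, let $\varphi_k(\tau,a,b)$ be the following statement of the forcing language:
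\begin{center}
``$\tau$ is a real, and some run $(x,y)$ in which Player $k$ follows $\tau$ has $\dot\pi(x) = \check a$ and $\dot\pi(y) = \check b$''.
\end{center}
For $a,b \in D$ and $n \in \omega$, let
\begin{align*}
K_1(a,b,n) &= \{i \in 2 : (\exists q \leq_\bbP p_b)(q \forces_\bbP \varphi_1(\tau_b,a,b) \wedge \dot z(\check n) = \check\imath)\},\\
K_2(a,b,n) &= \{i \in 2 : (\exists q \leq_\bbP p_a)(q \forces_\bbP \varphi_2(\tau_a,a,b) \wedge \dot z(\check n) = \check\imath)\}.
\end{align*}
Define $m : D \times D \rightarrow \omega$ and then $j : D \times D \rightarrow 2$ by
$$m(a,b) = \min\{n : K_2(a,b,n) = \{0,1\}\}, \qquad j(a,b) = \min K_1(a,b,m(a,b)),$$
with the convention that $\min \emptyset = 0$. Both functions belong to $V$.

In $V[G]$, consider the game in which Player 2 wins the run $(x,y)$ exactly when
$$z(m(a,b)) = j(a,b), \qquad \text{where $a = \pi(x)$ and $b = \pi(y)$.}$$
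In statements forced below $p^*$, winning refers to the game defined in the same way from $\dot\pi$, $\dot z$, $\check m$ and $\check\jmath$. Suppose that Player $k$ has a winning strategy $s$ in $V[G]$. Choose $\tau \in N$ with $\tau[G] = s$, and choose $p \in G$ below $p^*$ such that
\begin{equation}\label{winning}
p \forces_\bbP \text{``$\tau$ is a winning strategy for Player $k$''}. \tag{$*$}
\end{equation}
The opponent will play a code for the label $(p,\tau)$.

Case 1: $k = 1$. Let $b = (p,\tau)$. In $V[G]$, take $y$ with $\pi(y) = b$ and let $a = \pi(s_1(y))$. The run $(s_1(y),y)$ shows that $\varphi_1(\tau,a,b)$ is true in $V[G]$. Since $p \in G$, the forcing theorem gives $z(n) \in K_1(a,b,n)$ for every $n$. In particular $K_1(a,b,m(a,b))$ is nonempty, so it contains $j(a,b)$. A condition $q \leq_\bbP p$ witnessing this membership forces that Player 2 wins some run in which Player 1 follows $\tau$. This contradicts \eqref{winning}.

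Case 2: $k = 2$. Let $a = (p,\tau)$. In $V[G]$, take $x$ with $\pi(x) = a$ and let $b = \pi(s_2(x))$. The run $(x,s_2(x))$ shows that $\varphi_2(\tau,a,b)$ is true in $V[G]$. As before, $z(n) \in K_2(a,b,n)$ for every $n$. The sequence $\langle K_2(a,b,n) : n \in \omega\rangle$ belongs to $V$, because $a$ and $b$ do. Since $z \notin V$, its terms cannot all be singletons. Hence $K_2(a,b,m(a,b)) = \{0,1\}$, so this set contains $1 - j(a,b)$. A condition $q \leq_\bbP p$ witnessing this membership forces that Player 1 wins some run in which Player 2 follows $\tau$. This contradicts \eqref{winning}.

Thus the game is not determined in $V[G]$.
\end{proof}

\begin{theorem}\label{main theorem}
Assume $\ZF$. Let $\bbP$ be a nontrivial forcing such that there is a surjection of $\reals$ onto $\bbP$. Then $1_\bbP \forces_\bbP \neg\AD$.
\end{theorem}

\begin{proof}
Let $G$ be any $\bbP$-generic filter over $V$, and suppose $V[G] \models \AD$. Since $G \notin V$, Lemma \ref{no new reals} gives $\reals^{V[G]} \neq \reals^V$. Lemma \ref{small names} gives a small set of names for $G$. Then $V[G] \models \neg\AD$ by Lemma \ref{new real}, a contradiction.
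\end{proof}

The main theorem of \cite{CJ} and \cite[Theorem 4.1]{IT} are special cases of Theorem \ref{main theorem}. The results of \cite{CJ} on small wellorderable forcings and on $L(\reals)$ follow as well.

\begin{corollary}\label{main corollary}
Assume $\ZF$. If a nontrivial forcing $\bbP$ is wellorderable of cardinality less than $\Theta$, or belongs to $L_\Theta(\reals)$, then $1_\bbP \forces_\bbP \neg\AD$.
\end{corollary}

\begin{proof}
Let $\omega \leq \alpha < \Theta$. Then $\reals$ maps onto $\alpha$, and hence onto ${}^{<\omega}\alpha \times \reals$. The latter set maps onto $L_\alpha(\reals)$ by the usual coding of definitions from ordinals and reals. So in either case $\bbP$ is a surjective image of $\reals$, and Theorem \ref{main theorem} applies.
\end{proof}

For forcings of arbitrary size, the following question is not settled by these arguments.

\begin{question}\label{adding a real}
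(Ikegami and Trang \cite{IT}) Can a forcing over a model of $\ZF + \AD$ add a real and preserve $\AD$?
\end{question}

By Lemma \ref{new real}, the generic filter of such an extension could not have a small set of names.

\end{document}
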